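\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\place}{\ensuremath{\mathrm{place}}}
\newcommand{\lcp}{\ensuremath{\mathrm{lcp}}}

\begin{document}

\begin{frontmatter}

\title{Refining the $r$-index without thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Gagie and I ({\it Theoretical Computer Science}, 2020) proved that a Burrows-Wheeler Transform with $r$ runs, stored with suitable extra information in $O(r)$ words, supports online LZ77 parsing in $O(n \log r)$ time and, given fast random access to the text, the computation of matching statistics in $O(m \log \log n)$ time. In this paper we derive both theorems, with the same bounds, from one short lemma: if we know where a string falls among the sorted suffixes of the text, then one search among the runs tells us where it falls after a character is prepended, whether or not it occurs in the text. For LZ77, this lemma takes care of both searching and updating. For matching statistics, it shows that the thresholds of the original proof can be dropped, and that no other data structure is needed to replace them.
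\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

A database of genomes from one species is very long but very repetitive, so its Burrows-Wheeler Transform (BWT)~\cite{BW94} consists of relatively few runs. The $r$-index~\cite{GNP20} exploits this by keeping the run-length compressed BWT (RLBWT) and sampling the suffix array only at the ends of runs, as proposed by Policriti and Prezza~\cite{PP18}. Bannai, Gagie and I~\cite{BGI20} proved two main theorems about such indexes. The first is that the LZ77 parse of a text $T[1..n]$ can be computed online in $O(n \log r)$ time and $O(r)$ words, where $r$ counts the runs in the BWT of the reversed text $T^R$. The second is that, with $O(r)$ words for $r$ now the number of runs in the BWT of $T$, and with $O(\log \log n)$-time random access to $T$, the matching statistics of any string $S[1..m]$ can be computed in $O(m \log \log n)$ time. Matching statistics yield the maximal exact matches between a read and the database; see~\cite{LMP26} for a survey.

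To prove the second theorem, Bannai et al.\ follow one best match through the text. When it cannot be extended they must choose between two candidates, one higher in the BWT and one lower, and for this they store a \emph{threshold} between each two consecutive runs of the same character. Rossi et al.~\cite{MONI} later showed how to build the thresholds. The simplest subsequent treatment we know, PHONI~\cite{PHONI}, makes the same choice with longest-common-extension (LCE) queries. This saves a pass over $S$, but it needs an LCE data structure where the theorem grants only random access, and faster variants~\cite{Augmented,Lazy} also need more than random access. Suffixient arrays~\cite{Suffixient} avoid the BWT but instead search for longest common suffixes among sampled prefixes of the text.

Our observation is that the choice need not be made. We follow the two suffixes of $T$ between which the current suffix of $S$ falls lexicographically. They are defined even when nothing matches, the samples at the ends of runs suffice to update them, and one of them is always a best match. We find out which one at the end, when we have to compute the lengths anyway. The proof thus loses the thresholds, the structure for retrieving them, and the induction showing that each choice preserves optimality. It does not need separate rank, select or LF-mapping structures either: the whole index is one sorted array with predecessor search.

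The ingredients have precedents. The closest is Bannai et al.'s own Lemma~3, a descendant of Policriti and Prezza's Toehold Lemma, which finds a lexicographic neighbour of a suffix about to be inserted in the index. Our Lemma~\ref{lem:step} is a two-sided version for arbitrary strings, proved from scratch. Ranking the suffixes of one string among those of another by backward steps is familiar from BWT construction~\cite{FGM12}. For the uncompressed positional BWT, Sanaullah, Zhi and Zhang~\cite{dPBWT} insert a query virtually in one sweep and compare it with its two neighbours in a second. Our computation of the lengths is the amortization of Kasai et al.~\cite{Kasai}, which Bannai et al.\ apply once and we apply twice.

For the first theorem our data structure is essentially that of Ohno et al.~\cite{Ohno} and Bannai et al., and the simplification is in the argument. The original proof has one lemma for keeping a toehold during a search and another for repairing samples during an update, and it must move the end-marker and adjust the search interval as the BWT grows. Here each character costs three applications of Lemma~\ref{lem:step} and one insertion. As in~\cite{Ohno,Avnery} we keep the end-marker out of the dynamic string, and as in~\cite{BGKK26} we bound the intermediate numbers of runs by taking subsequences.

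In Section~\ref{sec:preliminaries} we fix notation and prove the lemma. In Section~\ref{sec:dynamizing} we maintain the runs as the text grows, and in Section~\ref{sec:lz77} we prove the LZ77 theorem. In Section~\ref{sec:statistics} we prove the matching-statistics theorem, for which only Section~\ref{sec:preliminaries} is needed.

\section{Preliminaries}
\label{sec:preliminaries}

We work in the word RAM with $\Theta(\log n)$-bit words, and characters are integers that fit in a word. Besides balanced trees, we use two standard tools, neither of which concerns strings:
\begin{itemize}
\item a y-fast trie~\cite{Willard} stores a static set of $O(\log n)$-bit integers in linear space and answers predecessor queries in $O(\log \log n)$ time;
\item an order-maintenance structure~\cite{DS87} stores a list in linear space and, in constant time each, inserts an element next to a given one, deletes an element, or tells which of two elements comes first.
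\end{itemize}

\subsection{Notation for suffixes and BWTs}

Let $U$ be a string of length $n$, which will be either $T$ or $T^R$. We name its suffixes by their lengths, writing $U_t$ for the one of length $t$, so $U_0$ is the empty string $\varepsilon$. Strings are ordered lexicographically, with each string preceding its extensions. The end-marker $\$$ is not counted as a character of any input.

For $j \geq 0$, \emph{table} $j$ is the sorted list of the suffixes of $U$ of length less than $j$, with rows numbered from 1. Let $A_j[i]$ be the length of the suffix in row $i$, and let $L_j[i]$ be the character preceding that suffix in $U$, or $\$$ if the suffix is $U$ itself. Thus $L_{n+1}$ is the usual BWT of $U$, and we write $r$ for its number of runs. We set $A_j[i] = 0$ if there is no row $i$, so that $\varepsilon$ stands in for a missing neighbour.

Let $X$ be any string and let $k$ be the number of rows of table $j$ that are strictly smaller than $X$. The \emph{place} of $X$ consists of $k$ and the lengths of $X$'s lower and upper neighbours:
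\[
\place_j(X) = (k,\ A_j[k],\ A_j[k+1])\,.
\]
In particular, $\place_j(\varepsilon) = (0,0,0)$ for every $j$.

\subsection{A Toehold Lemma for arbitrary strings}

Consider a run $L_j[g..h]$ of a character $d \neq \$$. Its \emph{samples} are $A_j[g]$ and $A_j[h]$ and its \emph{key} is the pair $(d,g)$, where pairs are ordered lexicographically. Its \emph{count} is 1 plus the total length of the runs whose keys are at most $(d,g)$.

\begin{lemma}
\label{lem:step}
Suppose $\place_j(X) = (k,u,v)$ and $c \neq \$$ is a character. Let $L_j[g..h]$ be the run with the largest key $(d,g) \leq (c,k)$, and let $e$ be its count. Let $v' = A_j[g'] + 1$ for the smallest key $(d',g') > (c,k)$, or $v' = 0$ if there is no such key. Then
\[
\place_{j+1}(cX) =
\begin{cases}
(1,\ 0,\ v') & \text{if no key is at most $(c,k)$,}\\
(e - h + k,\ u + 1,\ v + 1) & \text{if $d = c$ and $k < h$,}\\
(e,\ A_j[h] + 1,\ v') & \text{otherwise.}
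\end{cases}
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the suffix in row $i$ of table $j$. Table $j+1$ consists of $\varepsilon$ followed by the strings $L_j[i]\,Y_i$ with $L_j[i] \neq \$$, in the order of the pairs $(L_j[i], i)$. Hence each run becomes a block of consecutive rows, the blocks appear in order of key, and each block ends at the row given by its run's count. Moreover,
\[
L_j[i]\,Y_i < cX \quad\text{if and only if}\quad (L_j[i], i) \leq (c,k)\,,
\]
so $L_j[g..h]$ gives the last block whose first string is smaller than $cX$. If there is no such block, then $cX$ falls between $\varepsilon$ and the first block, if any. If $d = c$ and $k < h$, then $g \leq k < h$ and $cX$ falls between $cY_k$ and $cY_{k+1}$, the former being $h - k$ rows above row $e$. Otherwise $(d,h) \leq (c,k)$, and $cX$ falls between the block's last string $dY_h$ and the next block, if any.
\end{proof}

We call an application of Lemma~\ref{lem:step} a \emph{step}. A step inspects only the two runs whose keys surround $(c,k)$, and the first component of its result does not depend on $u$ or $v$.

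\section{Dynamizing the Runs}
\label{sec:dynamizing}

Suppose $j \leq n$, $\place_j(U_j) = (k,u,v)$ and $c$ is the character preceding $U_j$ (or $\$$ if $j = n$). Table $j+1$ is table $j$ with $U_j$ inserted after the first $k$ rows, which inserts $c$ in $L_j$ and $j$ in $A_j$. It follows that every $L_j$ is a subsequence of $L_{n+1}$, and so has at most $r$ runs. To update the runs and their samples, we do the following:
\begin{itemize}
\item if rows $k$ and $k+1$ are in the same run, we cut it between them and give the two new ends the samples $u$ and $v$, respectively;
\item we insert a run consisting of one $c$, with both samples equal to $j$;
\item we merge it with any adjacent runs of $c$, keeping the outer samples.
\end{itemize}

Following Ohno et al.~\cite{Ohno}, we keep the runs in two balanced trees, one in row order and one in key order, and also in an order-maintenance list in row order. (The run of $\$$, if present, has no key and is left out of the second tree.) A run stores its character, length and samples, and each tree node stores the total length of the runs in its subtree. By walking to the root we obtain a run's endpoints from the first tree and its count from the second, in $O(\log r)$ time.

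Keys are not stored, but the list lets us compare two of them in constant time. To compare keys with $(c,k)$, we first find the run containing row $k$ in the first tree; a run then has $g \leq k$ exactly when it does not come after that one in the list. If $k = 0$, no run has $g \leq k$. Therefore searches, insertions and deletions take $O(\log r)$ time in both trees. A step needs one search for $(c,k)$, and an update changes $O(1)$ runs and preserves both orders among the others. We have proved the following:

\begin{lemma}
\label{lem:dynamic}
For $j \leq n$, we can represent table $j$ in $O(r)$ words so that a step takes $O(\log r)$ time. Given $\place_j(U_j)$ and the character preceding $U_j$, we can turn this representation into that of table $j+1$ in $O(\log r)$ time.
\end{lemma}

\section{Online LZ77 Parsing}
\label{sec:lz77}

In the LZ77 parse~\cite{ZL77}, the phrase starting at position $i$ is the shortest non-empty substring $T[i..j+1]$ that does not occur in $T[1..j]$. We report it by giving the start of an earlier occurrence of $T[i..j]$, called its \emph{source}, the length of $T[i..j]$, and the character $T[j+1]$. The source is ignored when the length is 0, and the last phrase may be cut short by the end of the text.

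Take $U = T^R$, so that $U_j$ is the reverse of $T[1..j]$ and is preceded by $T[j+1]$. Suppose we have read $T[1..j]$, its last $\lambda \geq 0$ characters form the unfinished phrase, and $P$ is the reverse of those characters. With $\infty$ denoting a symbol larger than all characters, we keep $j$, $\lambda$ and
\begin{itemize}
\item table $j$, represented as in Lemma~\ref{lem:dynamic}, and $\place_j(U_j)$;
\item $\place_j(P) = (a,u,v)$;
\item the first component $b$ of $\place_j(P\infty)$.
\end{itemize}
Initially the table is empty and all these numbers are 0. The rows starting with $P$ are rows $a+1, \ldots, b$, and $U_t$ starts with $P$ exactly when the unfinished phrase has an occurrence ending at position $t$. So if $a < b$, then $v - \lambda + 1$ is a source. We maintain $a < b$ whenever $\lambda > 0$.

On reading $c = T[j+1]$ we take three steps with $c$. They give us $\place_{j+1}(U_{j+1})$, $\place_{j+1}(cP) = (a',u',v')$ and the first component $b'$ of $\place_{j+1}(cP\infty)$. We then use $\place_j(U_j)$ and $c$ to update the table. The three results already refer to table $j+1$, so they need no adjustment.

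Since table $j+1$ consists of $U_0, \ldots, U_j$, we have $a' < b'$ exactly when the unfinished phrase followed by $c$ occurs in $T[1..j]$. In that case the phrase continues, so we increment $\lambda$ and adopt $(a',u',v')$ and $b'$. Otherwise the phrase ends, so we output $(v - \lambda + 1, \lambda, c)$ and restart with $P = \varepsilon$, by setting $\lambda = a = u = v = 0$ and $b = j+1$. If the text ends while $\lambda > 0$, we output the final source $v - \lambda + 1$ and length $\lambda$.

Each character costs three steps and one update, and neither $P$ nor $T$ is stored. We thus have the first theorem of Bannai et al.~\cite[Theorem~6]{BGI20}:

\begin{theorem}
\label{thm:lz77}
If the BWT of $T^R$ has $r$ runs, then $O(n \log r)$ time and $O(r)$ words suffice to compute the LZ77 parse of $T[1..n]$ online.
\end{theorem}

\section{Matching Statistics}
\label{sec:statistics}

For $1 \leq i \leq m$, we want the length $\ell_i$ of the longest prefix of $S[i..m]$ that occurs in $T$, and the start $p_i$ of one such occurrence (which is arbitrary if $\ell_i = 0$). Take $U = T$. Tables $n+1$ and $n+2$ coincide, since both contain all the suffixes of $T$, so now we can take steps repeatedly in one fixed table.

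\subsection{Algorithm}

We store the keys, endpoints, samples and counts of the BWT's runs in an array sorted by key, with a y-fast trie over the keys $(d,g)$ encoded as the integers $d(n+2) + g$. This takes $O(r)$ words. A step is one predecessor query followed by reading at most two adjacent entries, so it takes $O(\log \log n)$ time. Starting from $(0,0,0)$ and stepping with $S[m], \ldots, S[1]$, we obtain the place $(k_i,u_i,v_i)$ of every suffix $S[i..m]$.

Writing $\lcp$ for the length of the longest common prefix, let
\[
\alpha_i = \lcp(S[i..m], U_{u_i}) \quad\text{and}\quad \beta_i = \lcp(S[i..m], U_{v_i})\,.
\]
Strings with a given prefix are lexicographically consecutive. Hence $\alpha_i$ is the largest $\lcp$ of $S[i..m]$ with a suffix of $T$ that is smaller than $S[i..m]$, and $\beta_i$ is the largest with one that is not smaller (or 0 if there is none). Therefore $\ell_i = \max(\alpha_i, \beta_i)$, and we can take $p_i$ to be $n + 1 - u_i$ or $n + 1 - v_i$ accordingly.

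It remains to compute the $\alpha$ and $\beta$ values. If $i < m$ and $\alpha_i > 0$, then deleting the first character of $U_{u_i}$ leaves a suffix of $T$ that is smaller than $S[i+1..m]$ and shares its first $\alpha_i - 1$ characters. Thus $\alpha_{i+1} \geq \alpha_i - 1$, which also holds trivially if $\alpha_i = 0$. We set $\alpha_0 = 0$ and, for $i = 1, \ldots, m$, find $\alpha_i$ by comparing $S[i..m]$ with $U_{u_i}$ character by character, skipping the first $\max(\alpha_{i-1} - 1, 0)$ characters. The number of comparisons is at most
\[
\sum_{i=1}^{m} (\alpha_i - \alpha_{i-1} + 2) = \alpha_m + 2m \leq 2m + 1\,,
\]
and each uses one access to $T$. The same argument, with ``not smaller'' in place of ``smaller'', applies to the $\beta$ values.

Algorithm~\ref{alg:ms} shows the whole procedure. Characters of $S$ that are absent from $T$ need no special treatment. We thus have the second theorem of Bannai et al.~\cite[Theorem~8]{BGI20}:

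\begin{theorem}
\label{thm:statistics}
If the BWT of $T[1..n]$ has $r$ runs, then its RLBWT can be augmented with $O(r)$ words so that the matching statistics of any $S[1..m]$ with respect to $T$ are computable with $O(m \log \log n)$ time and $O(m)$ accesses to characters of $T$. In particular, if an access takes $O(\log \log n)$ time, then the total time is $O(m \log \log n)$.
\end{theorem}

\begin{algorithm}[t]
\caption{Matching statistics without thresholds.}
\label{alg:ms}
\begin{algorithmic}[0]
\State $(k_{m+1}, u_{m+1}, v_{m+1}) \gets (0,0,0)$
\For{$i \gets m \ldots 1$}
  \State $(k_i, u_i, v_i) \gets$ step from $(k_{i+1}, u_{i+1}, v_{i+1})$ with $S[i]$
  \State $(\ell_i, p_i) \gets (0, 1)$
\EndFor
\For{each array $x \in \{u, v\}$}
  \State $\lambda \gets 0$
  \For{$i \gets 1 \ldots m$}
    \State $q \gets n + 1 - x_i$
    \While{$i + \lambda \leq m$ and $q + \lambda \leq n$ and $S[i + \lambda] = T[q + \lambda]$}
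      \State $\lambda \gets \lambda + 1$
    \EndWhile
    \If{$\lambda > \ell_i$}
      \State $(\ell_i, p_i) \gets (\lambda, q)$
    \EndIf
    \State $\lambda \gets \max(\lambda - 1, 0)$
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

For example, if $T$ is {\sf GATTACAT}, then $L_9$ is {\sf TTCGA\$ATA} and $A_9 = (0,4,2,7,3,8,1,5,6)$. If $S$ is {\sf CATA}, then the first three steps use the three cases of Lemma~\ref{lem:step} in order:
\begin{center}
\begin{tabular}{r|c|ll|ccc}
$S[i..m]$ & place & lower & upper & $\alpha_i$ & $\beta_i$ & $\ell_i$\\
\hline
{\sf A}    & $(1,0,4)$ & $\varepsilon$ & {\sf ACAT}     & 0 & 1 & 1\\
{\sf TA}   & $(7,1,5)$ & {\sf T}       & {\sf TACAT}    & 1 & 2 & 2\\
{\sf ATA}  & $(3,2,7)$ & {\sf AT}      & {\sf ATTACAT}  & 2 & 2 & 2\\
{\sf CATA} & $(5,3,8)$ & {\sf CAT}     & {\sf GATTACAT} & 3 & 0 & 3
\end{tabular}
\end{center}

\subsection{Application: Growing databases}

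Bannai et al.\ left as work in progress the maintenance of thresholds when genomes are added to the database. Without thresholds, Lemma~\ref{lem:dynamic} already suffices. While characters are prepended to $T$, we maintain table $n$ and $\place_n(T)$ for the current length $n$, with one step and one update per character. To answer a query we insert $\$$, obtaining table $n+1$, run Algorithm~\ref{alg:ms} using the trees for the steps, and then restore the $O(1)$ runs we changed. Each prepended character thus costs $O(\log r)$ time, and each query costs $O(m \log r)$ time and $O(m)$ accesses to $T$, with an index of $O(r)$ words.

In both the static and the growing setting, we make two passes of comparisons against $T$ where the original algorithm makes one. We have not measured how that cost compares in practice with the cost of building and storing thresholds.

\end{document}
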